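\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{exa}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\sT}{\mathsf T}
\newcommand{\TV}{d_{\mathrm{TV}}}
\def\<{\langle}\def\>{\rangle}

\title{\bf Global solutions and ergodicity for the two-dimensional surface growth equation with space-time white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct global martingale solutions of the surface growth equation in its physical dimension two, driven by space-time white noise. This singular SPDE has no energy inequality, and only local solutions were known. Our solutions extend the local ones, are regular on an open set of times of full measure, and obey bounds that do not depend on the initial value. They can be chosen to form a strong Feller Markov process which converges to its unique invariant measure exponentially fast, uniformly in the initial value. No smallness is required of the data, the noise, the domain or the linear instability. The results cover the conserved KPZ equation of molecular beam epitaxy and the full equation of amorphous thin film growth.
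\end{abstract}

\section{Main results}

Let $\Lambda=(\R/L\mathbb Z)^2$ carry the normalized Lebesgue measure, and write $\cP F=F-\int F$. Let $W$ be a cylindrical Wiener process on the mean-zero subspace of $L^2(\Lambda)$. We consider the surface growth equation
\begin{equation}\label{eq}
dh=\big[-\Delta^2h-a\Delta h-\Delta|\nabla h|^2+\mu\,\cP|\nabla h|^2\big]dt+\sigma\,dW,\qquad h(0)=x,
\end{equation}
where $a\in\R$ and $\mu,\sigma\ge0$. The unknown $h$ is the height of a growing film, measured from its mean. For $a=\mu=0$ this is the conserved KPZ equation of Villain \cite{V} and Lai and Das Sarma \cite{LDS}. For $a,\mu>0$ it is the model of Raible, Linz and H\"anggi \cite{RLH} for amorphous films.

Most of the mathematical theory concerns one space dimension. There Liu and R\"ockner \cite[Section 3.4]{LR} obtained local strong solutions from their generalized coercivity condition; see \cite{RZZ} for multiplicative noise. Global martingale solutions were constructed in \cite{BG} and stationary solutions in \cite{BH}. Bl\"omker, Flandoli and Romito \cite{BFR} constructed strong Feller Markov selections and proved their ergodicity in the absence of the linear instability. These global results rest on the cancellation $\int h\,\partial_x^2(\partial_xh)^2=0$.

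A film, however, is two-dimensional, and then $\int h\,\Delta|\nabla h|^2$ has no sign. Moreover $\nabla h$ is only a distribution, so that \eqref{eq} is a singular SPDE. Bl\"omker and Romito \cite{BR13} proved local well-posedness and identified the lack of energy estimates as the obstacle to global weak solutions; see also the survey \cite{BR15}. For the deterministic equation with bounded forcing, Winkler \cite{W} constructed global weak solutions on convex domains, and an absorbing set when the instability and the forcing are small. The stability of a special deterministic solution is studied in \cite{Lee}. To our knowledge, global existence for \eqref{eq} with $\sigma>0$ has remained open. We prove it here, together with ergodicity.

We first fix the notions of solution. Let $\Delta_j$, $j\ge-1$, be the Littlewood--Paley blocks, $S_n=\sum_{j<n}\Delta_j$ and $\cC^s=B^s_{\infty,\infty}(\Lambda)$ (cf.\ \cite{BCD}). The $L^p$-norm is $\|\cdot\|_p$, and a subscript $0$ on a space means zero mean. The state space $X$ is the closure of the mean-zero trigonometric polynomials in $\cC^{7/8}$. Put
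\[
A=(\mu-\Delta)\cP,\qquad G=(\mu-\Delta)^{-1}\cP,\qquad K=-(a+\mu)\Delta G .
\]
The operator $K$ has order zero, and \eqref{eq} reads $dh=A(\Delta h+Kh+|\nabla h|^2)dt+\sigma dW$.

\begin{defn}\label{def}
A \emph{martingale solution} of \eqref{eq} consists of a filtered probability space, a cylindrical Wiener process $W$ on it, and an adapted process $h$ with paths in $C([0,\infty);H^{-4}_0)$ such that, for all $t\ge0$ and all mean-zero trigonometric polynomials $\theta$,
\[
\<h(t)-x,\theta\>+\int_0^t\<h,\Delta^2\theta+a\Delta\theta\>ds
=\lim_{n\to\infty}\int_0^t\<|\nabla S_nh|^2,A\theta\>ds+\sigma\<W(t),\theta\> .
\]
The limit is taken in probability.
\end{defn}

No counterterm appears because $A$ annihilates constants. As in \cite{DD02,BR13}, let $z$ solve $dz=A\Delta z\,dt+\sigma dW$, $z(0)=0$, and set
\[
b=2\nabla z,\qquad f=Kz+\lim_{n\to\infty}\cP|\nabla S_nz|^2 .
\]
The process $z$ is continuous in $X$, and the limit exists by Lemma \ref{noise}. We call $h$ \emph{regular} on $[s,t]$ if $v=h-z$ belongs to $C([s,t];X)$, satisfies $\sup_{s<r\le t}(r-s)^{1/16}\|v(r)\|_{\cC^{9/8}}<\infty$, and solves
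\begin{equation}\label{veq}
\partial_tv=A\big(\Delta v+Kv+|\nabla v|^2+b\cdot\nabla v+f\big)
\end{equation}
on $(s,t)$. All products in \eqref{veq} are then classically defined. For $x\in X$ there is a unique maximal regular solution, defined on a random interval $[0,T_*)$ (cf.\ \cite{BR13} and Lemma \ref{local}).

\begin{thm}\label{T1}
Let $L>0$, $a\in\R$ and $\mu,\sigma\ge0$. For every $x\in X$, equation \eqref{eq} has a martingale solution on $[0,\infty)$ with the following properties.

(i) Almost surely, $h$ coincides on $[0,T_*)$ with the maximal regular solution driven by the same noise.

(ii) Almost surely, every $t>0$ outside a closed Lebesgue null set has a neighbourhood on which $h$ is regular.

(iii) For every $p\ge1$ there is a constant $C_p$, independent of $x$, such that
\[
\E\|h(t)\|_1^p\le C_p\,(1+t^{-16p}),\qquad t>0 .
\]
\end{thm}

In (iii) the $L^1$-norm of a distribution means its total variation. The second theorem describes the long time behaviour. We write $\TV(\nu,\nu')=\sup_B|\nu(B)-\nu'(B)|$.

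\begin{thm}\label{T2}
Suppose in addition that $\sigma>0$. The solutions of Theorem \ref{T1} can be chosen so that their laws $(\mathbf P_x)_{x\in X}$ have the following properties.

(i) For all $x\in X$ and $t\ge0$ we have $h(t)\in X$, $\mathbf P_x$-a.s., and $(\mathbf P_x)_{x\in X}$ is a Markov family. For $t>0$ its transition probability $P_t(x,\cdot)$ is continuous in $x\in X$ in total variation.

(ii) The semigroup $(P_t)$ has a unique invariant probability measure $\pi$, and there are $C,c>0$ such that
\[
\sup_{x\in X}\TV\big(P_t(x,\cdot),\pi\big)\le Ce^{-ct},\qquad t\ge0 .
\]
\end{thm}

\begin{rem}
We do not prove that $T_*=\infty$, nor that the continuation beyond $T_*$ is unique. Thus $P_t$ and $\pi$ might depend on the choice made in Theorem \ref{T2}, as in \cite{BFR} and as for the 3D Navier--Stokes equations \cite{DD03,FR}. We have not tried to optimize the exponent $16$.
\end{rem}

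\begin{rem}
The implicit time discretization and the Lyapunov functional $\int e^h$ come from the deterministic theory \cite{SW,W} (see also \cite{BR09}). The dissipation of this functional carries the weight $e^h$, which degenerates in deep valleys of the surface. We overcome the resulting difficulties as follows.

(1) The rough term $b\cdot\nabla v$ prevents an $H^2$ estimate for $v$. In the spirit of \cite{GIP} we subtract a paraproduct, but at frequency $2^j$ we first truncate $\nabla v$ \emph{pointwise} at height $2^{j/4}$. The subtracted part is then bounded independently of the solution, and the remainder is controlled by the degenerate dissipation (Lemma \ref{para}). Hairer and Rosati \cite{HR} treat a related difficulty for the 2D Navier--Stokes equations by a frequency cutoff depending on a norm of the solution.

(2) The integral $\int b\cdot\nabla v$ must also be estimated without the weight. At depth $j$ the dissipation controls only frequencies above $e^{Cj}$. This suffices because $b$ diverges only logarithmically (Lemma \ref{prod}).

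(3) To obtain decay for arbitrary $a$ and $L$ we tilt the functional to $\log\int\exp(u+\lambda Gu)$, where $u$ is the regular part of $h$. The parameter $\lambda$ is increased as the solution becomes smaller (Lemmas \ref{main} and \ref{down}).

Obtaining the semigroup as a limit of equicontinuous approximations follows the strategy of \cite{DD03}. Shifts of the noise were used for the strong Feller property of singular SPDEs in \cite{HM}.
\end{rem}

Section 2 contains the proofs, and Section 3 specializes the results to concrete models. Constants $C,c$, and those implicit in $\lesssim$, may depend on $L,a,\mu,\sigma$, on fixed exponents and on a fixed time horizon $T$. They never depend on the time step.

\section{Proofs of the Main Theorems}

\subsection{Proof of Theorem \ref{T1}}

We use the implicit Euler scheme with step $\tau\in(0,1]$. Put $t_k=k\tau$, $\delta W_k=W(t_k)-W(t_{k-1})$ and $U=(1-\tau A\Delta)^{-1}$. Define
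\[
z_0=0,\quad z_k=U(z_{k-1}+\sigma\delta W_k),\quad b_k=2\nabla z_k,\quad f_k=Kz_k+\cP|\nabla z_k|^2 .
\]
A sequence $(z_k)$ is identified with the step function $z^\tau$ equal to $z_k$ on $(t_{k-1},t_k]$, and the superscript is often omitted. The value $\tau=0$ refers to the processes of Section 1. The size of the noise is measured by
\[
N=1+\|z\|_{\cC^{15/16}}+\|f\|_{\cC^{-1/16}}+\sup_j\,(j+2)^{-1/8}\|\Delta_jb\|_4+\tau^{1/16}\|b\|_\infty,
\]
where the last term is omitted for $\tau=0$, and by $\cN=\cN_T=\|N\|_{L^{128}(0,T+2)}$.

\begin{lem}\label{noise}
For every $p<\infty$ we have $\sup_{\tau,t}\E N(t)^p<\infty$ and
\begin{equation}\label{wick}
\lim_{n\to\infty}\sup_{\tau,t}\E\big\|\cP|\nabla S_nz|^2-\cP|\nabla z|^2\big\|_{\cC^{-1/16}}^p=0 .
\end{equation}
For $\tau>0$ we have $z_k\in\cC^{5/2}$ a.s. As $\tau\to0$, $(z^\tau,f^\tau)\to(z,f)$ in $L^p(\Omega\times(0,T);\cC^{15/16}\times\cC^{-1/16})$, and $\sup_{t\le T}\|z^\tau-z\|_{H^{-4}}\to0$ in probability.
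\end{lem}

\begin{proof}
Up to conjugation, the Fourier coefficients of $z_k$ are independent Gaussians. With $\omega=|\xi|^2(\mu+|\xi|^2)$ their variances are
\[
\sigma^2\tau\sum_{i=1}^k(1+\tau\omega)^{-2i}\lesssim|\xi|^{-4}(1+\tau|\xi|^4)^{-1},
\]
and the last bound also holds for $\tau=0$. Hence $\E\|\Delta_jb\|_p^p\lesssim(1+\tau2^{4j})^{-p/2}$. Bernstein's inequality and summation over $j$, with $p$ large, give all the bounds on $z$ and $b$. They also show that $S_nz\to z$ in $L^p(\Omega;\cC^{15/16})$ uniformly in $\tau,t$.

For $n'>n$, the field $\cP|\nabla S_{n'}z|^2-\cP|\nabla S_nz|^2$ is spatially stationary and lies in the second Wiener chaos. By Wick's formula its coefficient at $\xi\ne0$ has variance at most
\[
C\sum_{\eta\ne0,\xi:\ |\eta|\vee|\xi-\eta|\ge c2^n}|\eta|^{-2}|\xi-\eta|^{-2}\lesssim2^{-n/64}|\xi|^{-2+1/32}.
\]
Hypercontractivity and Bernstein's inequality give \eqref{wick} and the bound on $f$. Each Fourier coefficient of $z^\tau(t)$ converges in $L^2(\Omega)$ as $\tau\to0$, so these uniform approximations imply the convergence of $(z^\tau,f^\tau)$. The last claim follows from $z_k=\int_0^{t_k}A\Delta z^\tau ds+\sigma W(t_k)$.
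\end{proof}

The operator $U^k$ is the average of $e^{sA\Delta}$ over a Gamma distribution with shape $k$ and scale $\tau$. The usual semigroup estimate therefore gives $\|U^kF\|_{\cC^{s+\alpha}}\lesssim t_k^{-\alpha/4}\|F\|_{\cC^s}$ for mean-zero $F$ and $0\le\alpha<4$. Put $I(F)_k=\tau\sum_{i=1}^kU^{k-i+1}AF_i$. H\"older's inequality in time, with the kernels $(t_k-s)^{-63/64}$ and $(t_k-s)^{-51/64}s^{-1/8}$ respectively, yields
\begin{align}
\|F_i\|_{\cC^{-5/16}}\le N_i\quad&\Longrightarrow\quad\|I(F)_k\|_{\cC^{13/8}}\lesssim\cN&&(t_k\le T+1),\label{sch1}\\
\|F_i\|_{\cC^{-1/16}}\le N_it_i^{-1/8}\quad&\Longrightarrow\quad\|I(F)_k\|_{\cC^{9/8}}\lesssim\cN t_k^{1/16}&&(t_k\le1).\label{sch2}
\end{align}

The next three lemmas concern a single function $w\in H^2_0$. We associate with it
\begin{gather*}
\cE=\log\int e^w\ge0,\qquad\rho=e^{w-\cE},\qquad\varphi=\rho^{1/2},\qquad Q=\Delta w+|\nabla w|^2,\\
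D=1+\int\rho Q^2,\qquad Y=\int|w||\nabla w|^2 .
\end{gather*}
Note that $\int\rho=1$ and $\Delta\rho=\rho Q$. In particular $\int\rho Q=0$.

\begin{lem}\label{ent}
(i) $\int\rho(|\nabla^2w|^2+|\nabla w|^4)\lesssim D$. Moreover $\|\varphi\|_{H^s}\lesssim D^{s/4}$ for $0\le s\le2$, and $\|\varphi\|_\infty\lesssim D^{1/4}$.

(ii) $\|w\|_1+\|w_+\|_2\lesssim1+\cE\lesssim(1+\|\nabla w\|_2)D^{1/64}$.

(iii) If $D+\|\nabla w\|_2^2\le R$, then $\|w\|_{H^2}\le C(R)$.

(iv) $\|w\|_n\lesssim Y^{1/3}$ for each $n<\infty$, $\|\nabla(w^2)\|_{3/2}\lesssim Y^{2/3}$, and $\int w_+|\nabla w|^2\lesssim e^{\cE}D^{1/2}$.
\end{lem}

\begin{proof}
(i) By density we may take $w$ smooth. Let $I_1=\int\rho\,\nabla^2w(\nabla w,\nabla w)$ and $I_2=\int\rho|\nabla w|^4$. Since $\rho Q=\mathrm{div}(\rho\nabla w)$, integration by parts gives
\[
\int\rho Q^2=\int\rho|\nabla^2w|^2-I_1,\qquad\int\rho Q|\nabla w|^2=-2I_1 .
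\]
Thus $\int\rho|\nabla^2w|^2\le D+\frac12\sqrt{DI_2}$. From $|\nabla w|^2=Q-\Delta w$ we get $I_2\le2D+4\int\rho|\nabla^2w|^2$. Hence both integrals are $\lesssim D$. As $\Delta\varphi=\varphi(\frac12\Delta w+\frac14|\nabla w|^2)$ and $\|\varphi\|_2=1$, the bounds on $\varphi$ follow from interpolation and Agmon's inequality.

(ii) We have $\|w\|_1=2\int w_+$ and $(w-\cE)_+^2\le2\rho$, which gives the first bound. By (i), $\|\varphi\|_{\cC^{1/2}}\lesssim D^{1/2}$. Since $\max\varphi\ge1$, we have $\varphi\ge\frac12$, and so $w\ge\cE-2$, on a disc of radius $c/D$. Therefore $(\cE-2)_+\lesssim D^{1/64}\|w\|_{128}\lesssim D^{1/64}\|\nabla w\|_2$.

(iii) By (ii), $\cE\le C(R)$. Let $\epsilon=\min\varphi\in(0,1]$. On a disc of radius $c\epsilon^2/R$ we have $\varphi\le2\epsilon$, that is, $w\le\cE+2\log(2\epsilon)$. Trudinger's inequality $\int\exp(cw^2/R)\le C$ gives
\[
\epsilon^4\exp\big(c\,(\cE+2\log(2\epsilon))_-^2/R\big)\le C(R).
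\]
So $\epsilon\ge c(R)>0$, and (i) bounds $\|\nabla^2w\|_2$.

(iv) Let $\psi=|w|^{1/2}w$, so that $\|\nabla\psi\|_2^2=\frac94Y$. Choose the constant $w_*$ with $|w_*|^{1/2}w_*=\int\psi$. Then $|w-w_*|\lesssim|\cP\psi|^{2/3}$, so $\|w-w_*\|_n\lesssim Y^{1/3}$ by Sobolev's inequality. Also $|w_*|\le\|w-w_*\|_1$, which proves the first bound. The others follow from $\|w\nabla w\|_{3/2}\le Y^{1/2}\|w\|_3^{1/2}$ and $w_+\le e^{\cE}\rho$.
\end{proof}

In the following two lemmas $b=b_k$ and $N=N_k$ for some $k$ and some $\tau>0$. Let $\sT_j$ be the nearest point projection of $\R^2$ onto the closed disc of radius $2^{j/4}$ about the origin. For a vector field $V$ we define the \emph{truncated paraproduct}
\[
\Pi(V)=\sum_{j\ge1}\Delta_jb\cdot S_{j-1}\big(\sT_j\circ V\big).
\]

\begin{lem}\label{para}
For every measurable $V$, the function $\Pi(V)$ is bounded, has mean zero, and satisfies $\|\Pi(V)\|_{\cC^{-5/16}}\lesssim N$. Suppose that $V=\nabla w+g$ with $w\in H^2_0$ and $g\in H^{1/2}$, and let
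\[
r=|V|^2-|\nabla w|^2+b\cdot V-\Pi(V).
\]
Then for every $\varepsilon>0$,
\[
\int\rho\,r^2\le\varepsilon D+C_\varepsilon\big(N^8+\|g\|_{H^{1/2}}^8\big).
\]
\end{lem}

\begin{proof}
The series converges uniformly because $b\in\cC^{3/2}$. Its $j$-th term has spectrum in an annulus of size $2^j$ and is bounded by $CN2^{j/16}2^{j/4}$. This proves the first assertion.

Put $\gamma=\|g\|_{H^{1/2}}$ and $Z=D+\gamma^8$. By Lemma \ref{ent}(i) and $H^{1/2}\subset L^4$ we have $\int\rho|g|^4\lesssim D^{1/2}\gamma^4$. Hence $\int\rho|V|^4\lesssim Z$ and
\begin{equation}\label{r0}
\int\rho\big(|V|^2-|\nabla w|^2\big)^2\lesssim D^{3/4}\gamma^2+D^{1/2}\gamma^4 .
\end{equation}
Write $b\cdot V-\Pi(V)=r_1+r_2$, where
\[
r_1=S_1b\cdot V+\sum_{j\ge1}\Delta_jb\cdot(V-\sT_jV),\qquad r_2=\sum_{j\ge1}\Delta_jb\cdot(1-S_{j-1})\sT_jV .
\]
At a given point, only the indices with $2^{j/4}<|V|$ contribute to the sum in $r_1$. So $|r_1|\lesssim N(|V|+|V|^{5/4})$ and $\int\rho r_1^2\lesssim N^2Z^{3/4}$.

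To estimate $r_2$, let $d_\ell F=F(\cdot+\ell)-F$ and $\Psi=\varphi V=2\nabla\varphi+\varphi g$. The vector $\varphi\,\sT_jV$ is the projection of $\Psi$ onto the disc of radius $2^{j/4}\varphi$. This projection is $1$-Lipschitz both in the vector and in the radius. Since $\varphi\,d_\ell(\sT_jV)=d_\ell(\varphi\sT_jV)-(\sT_jV)(\cdot+\ell)\,d_\ell\varphi$, we obtain the pointwise bound
\begin{equation}\label{key}
\varphi\,|d_\ell(\sT_jV)|\le|d_\ell\Psi|+2\cdot2^{j/4}|d_\ell\varphi| .
\end{equation}
No lower bound on $\varphi$ enters here. By Lemma \ref{ent}(i),
\begin{align*}
\|d_\ell\Psi\|_2+\|d_\ell\varphi\|_2&\lesssim|\ell|^{1/2}\|\varphi\|_{H^{3/2}}+\|\varphi\|_\infty\|d_\ell g\|_2+\|g\|_4\|d_\ell\varphi\|_{H^{1/2}}\\
&\lesssim|\ell|^{1/2}\big(D^{3/8}+D^{1/4}\gamma\big)\lesssim|\ell|^{1/2}Z^{3/8}.
\end{align*}
The operator $S_{j-1}$ is convolution with a Schwartz kernel of integral one at scale $2^{-j}$. Minkowski's inequality and \eqref{key} give
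\[
\|\varphi r_2\|_2\lesssim NZ^{3/8}\sum_{j\ge1}2^{j(1/16+1/4-1/2)}\lesssim NZ^{3/8}.
\]
Now combine this with \eqref{r0} and the bound on $r_1$, and apply Young's inequality.
\end{proof}

\begin{lem}\label{prod}
Let $w\in H^2_0$, $i\in\{1,2\}$ and $B_n=1+\cE+\|w\|_n$. For each fixed $\alpha\ge1$ and all $j\ge1$,
\begin{equation}\label{tail}
\|\Delta_j\nabla(w^i)\|_{4/3}\lesssim\|\nabla(w^i)\|_{3/2}\,(B_{12\alpha}/j)^\alpha+2^{-j/2}B_4D^{1/2}.
\end{equation}
Moreover,
\begin{equation}\label{pair}
\Big|\int b\cdot\nabla(w^i)\Big|\lesssim N\big(1+\|\nabla(w^i)\|_{3/2}\big)B_{120}^{7/8}\log(1+D).
\end{equation}
\end{lem}

\begin{proof}
Choose a smooth $\chi_0:\R\to[0,1]$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. Put $\chi=\chi_0(w-\cE+j/4)$. By Chebyshev's inequality the set $\{\chi\ne1\}$ has measure at most $(4B_{12\alpha}/j)^{12\alpha}$. H\"older's inequality then bounds $\|(1-\chi)\nabla(w^i)\|_{4/3}$ by the first term in \eqref{tail}. On the support of $\chi$ we have $\rho\ge e^{-j/4-1}$, so
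\[
\|\nabla(\chi\nabla(w^i))\|_{4/3}\lesssim e^{j/8}\,\|1+|w|\|_4\,\big\|\varphi(|\nabla^2w|+|\nabla w|^2)\big\|_2\lesssim2^{j/2}B_4D^{1/2}.
\]
Bernstein's inequality gives \eqref{tail}.

Let $B=B_{120}$ and $J=2+\lceil B^{5/4}+2\log_2(1+D)\rceil$. The Littlewood--Paley inequality gives
\[
\|S_Jb\|_4\lesssim\Big(\sum_{j<J}\|\Delta_jb\|_4^2\Big)^{1/2}\lesssim NJ^{5/8}\lesssim NB^{7/8}\log(1+D).
\]
This bounds $\int S_Jb\cdot\nabla(w^i)$ as required. By \eqref{tail} with $\alpha=10$, the remaining frequencies contribute at most
\[
CN\sum_{j\ge J-1}j^{1/8}\|\Delta_j\nabla(w^i)\|_{4/3}\lesssim N\big(\|\nabla(w^i)\|_{3/2}B^{10}J^{-71/8}+2^{-J/4}BD^{1/2}\big).
\]
By the choice of $J$, this is $\lesssim N(\|\nabla(w^i)\|_{3/2}+1)$.
\end{proof}

We now solve one step of the scheme.

\begin{lem}\label{step}
For every $\zeta\in H_0^{-3/2}$ the equation
\begin{equation}\label{root}
h=\zeta+\tau A(\Delta h+Kh+|\nabla h|^2)
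\end{equation}
has a solution in $H^2_0$, and all such solutions lie in $H^{5/2}$. There is a Borel map $\Theta_\tau$ which assigns to $\zeta$ a solution with minimal $\|\nabla h\|_\infty$. If $\tau$ is small and a solution satisfies $\|\nabla h\|_\infty\le\tau^{-1/8}$, then $h=\Theta_\tau(\zeta)$.
\end{lem}

\begin{proof}
Replace $(\zeta,K)$ by $(s\zeta,sK)$ with $s\in[0,1]$. The solutions are the fixed points of the compact map $h\mapsto sU\zeta+\tau UA(sKh+|\nabla h|^2)$ on $H^2_0$. Let $h$ be one of them, and use the notation of Lemma \ref{ent} for $w=h$. Testing the equation with $\rho$ gives
\[
\int\rho h+\tau(D-1)+\tau\mu\|\nabla h\|_2^2=s\<\zeta,\rho\>+s\tau(a+\mu)\int\rho|\nabla h|^2 .
\]
Here $\int\rho h\ge\cE\ge0$, $\int\rho|\nabla h|^2\lesssim D^{1/2}$ and $\|\rho\|_{H^{3/2}}\lesssim\|\varphi\|_\infty\|\varphi\|_{H^{3/2}}\lesssim D^{5/8}$. So $\cE$ and $D$ are bounded in terms of $\tau$ and $\|\zeta\|_{H^{-3/2}}$, and $h=0$ if $s=0$. Testing with $Gh$ gives
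\[
\|\nabla h\|_2^2+Y\le\tau^{-1}|\<G\zeta,h\>|+C\|h\|_2^2+2\int h_+|\nabla h|^2 .
\]
By Lemma \ref{ent}(iv) this bounds $Y$ and $\|\nabla h\|_2$, and Lemma \ref{ent}(iii) then bounds $\|h\|_{H^2}$. For $s=0$ the map has derivative zero at its only fixed point. Its Leray--Schauder degree is therefore one, and \eqref{root} has a solution.

Since $|\nabla h|^2$ is bounded in $H^{1/2}$, the solutions are bounded in $H^{5/2}$, locally uniformly in $\zeta$. So the solution set is compact in $H^{9/4}\subset C^1$ and upper semicontinuous in $\zeta$. The measurable maximum theorem provides $\Theta_\tau$.

Finally, $\|\tau\nabla UA\|_{L^2\to L^2}\lesssim\tau^{1/4}$. Two solutions $h,h'$ with gradients bounded by $\tau^{-1/8}$ thus satisfy $\|\nabla(h-h')\|_2\lesssim\tau^{1/8}\|\nabla(h-h')\|_2$. For small $\tau$ they coincide, which proves the last claim.
\end{proof}

Our approximation is the Markov chain
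\begin{equation}\label{chain}
h_0=x,\qquad h_k=\Theta_\tau(h_{k-1}+\sigma\delta W_k).
\end{equation}
The sequence $v_k=h_k-z_k$ satisfies
\begin{equation}\label{vk}
v_k-v_{k-1}=\tau A\big(\Delta v_k+Kv_k+|\nabla v_k|^2+b_k\cdot\nabla v_k+f_k\big).
\end{equation}

\begin{lem}\label{local}
For $R\ge1$ there are $\delta(R)\in(0,1)$ and $\tau(R),C_R>0$ with the following property. If $\tau\le\tau(R)$, $\cN\le R$, $t_l\le T+1$ and $\|v_l\|_X\le R$, then for $0<t_k\le\delta(R)$,
\[
\|v_{l+k}\|_{\cC^{9/8}}\le C_Rt_k^{-1/16},\qquad\|v_{l+k}-U^kv_l\|_{\cC^{9/8}}\le C_Rt_k^{1/16}.
\]
\end{lem}

\begin{proof}
Shift time so that $l=0$. We have $\|b\cdot\nabla v\|_{\cC^{-1/16}}\lesssim N\|v\|_{\cC^{9/8}}$. By \eqref{sch2}, for small $\delta=\delta(R)$ the map
\[
v\mapsto\big(U^kv_0+I(Kv+|\nabla v|^2+b\cdot\nabla v+f)_k\big)_{0<t_k\le\delta}
\]
is a contraction on a ball of radius $CR$ for the norm $\max_kt_k^{1/16}\|v_k\|_{\cC^{9/8}}$. Its fixed point $\tilde v$ obeys the stated bounds. Since $N_k\le\tau^{-1/128}R$, we have
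\[
\|\nabla(\tilde v_k+z_k)\|_\infty\le C_R\tau^{-9/128}\le\tau^{-1/8}
\]
for small $\tau$. Lemma \ref{step} and induction on $k$ give $\tilde v_k=v_k$.
\end{proof}

With integrals in place of sums, the same contraction gives local existence and uniqueness of regular solutions of \eqref{veq}.

We turn to the global estimates. They hold pathwise, and all indices below satisfy $t_k\le T+1$. With $\Pi_k$ formed from $b_k$, define
\[
y=I\big(\Pi(\nabla v)+f\big),\qquad u=v-y .
\]
Then $y_0=0$, $u_0=x$, and $u_k\in H^2_0$ for $k\ge1$. Although $y$ depends on the solution, Lemma \ref{para} and \eqref{sch1} give
\begin{equation}\label{y}
\|y_k\|_{\cC^{13/8}}\lesssim\cN .
\end{equation}
Subtracting the equation for $y$ from \eqref{vk}, we find
\begin{equation}\label{uk}
u_k-u_{k-1}=\tau Aq_k,\qquad q=\Delta u+Kv+|\nabla v|^2+b\cdot\nabla v-\Pi(\nabla v).
\end{equation}
For $\lambda\in[0,1]$ put $w^\lambda=u+\lambda Gu$.

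\begin{lem}\label{main}
There are $c,C>0$, independent of $\lambda$ and $x$, such that $w=w^\lambda$ satisfies
\begin{equation}\label{lyap}
\frac{\cE(w_k)-\cE(w_{k-1})}\tau+c\big(D(w_k)+\lambda\|\nabla w_k\|_2^2\big)\le C\big(N_k^{22}+\cN^8\big)
\end{equation}
whenever $k\ge1$ and $\lambda^7\|u_k\|_1^6\le c$.
\end{lem}

\begin{proof}
We omit the index $k$. Let $m=\mu+\lambda$ and $\Phi=Gu$. Then $(m-\Delta)\Phi=w$ and $w_k-w_{k-1}=\tau(m-\Delta)\cP q$. Moreover $\nabla v=\nabla w+g$ with $g=\nabla y-\lambda\nabla\Phi$. With $r$ as in Lemma \ref{para},
\[
q=Q-(a+m)\Delta\Phi+Ky+r .
\]
The functional $\cE$ is convex, and its derivative at $w_k$ is $\rho$. Using $\Delta\rho=\rho Q$, $\int\rho Q=0$, Lemmas \ref{ent}(i) and \ref{para}, and \eqref{y}, we obtain
\begin{equation}\label{l1}
\begin{split}
\frac{\cE(w_k)-\cE(w_{k-1})}\tau&\le\int\rho(m-Q)(Q+Ky+r)+(a+m)\int\rho|\nabla w|^2-m\int q\\
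&\le-\frac D4+C\big(N^8+\cN^8+\|g\|_{H^{1/2}}^8\big)-m\int q .
\end{split}
\end{equation}
The embedding $L^{4/3}\subset H^{-1/2}$ and Nash's inequality give
\[
\|\nabla\Phi\|_{H^{1/2}}\lesssim\|w\|_{4/3}\lesssim\|w\|_1^{3/4}\|\nabla w\|_2^{1/4}.
\]
Since $G$ is bounded on $L^1$, it follows that
\begin{equation}\label{l2}
\|g\|_{H^{1/2}}^8\lesssim\cN^8+\lambda^8\|u\|_1^6\|\nabla w\|_2^2 .
\end{equation}

It remains to bound $\int q=\|\nabla v\|_2^2+\int b\cdot g+\int b\cdot\nabla w$ from below. We have $\|\nabla v\|_2^2\ge c\|\nabla w\|_2^2-C\cN^2$ and $|\int b\cdot g|\lesssim N(\cN+\|\nabla w\|_2)$. By \eqref{pair} and Lemma \ref{ent}(ii),
\[
\Big|\int b\cdot\nabla w\Big|\lesssim N(1+\|\nabla w\|_2)^{15/8}D^{1/64}.
\]
As $\frac{15}{16}+\frac1{64}+\frac1{22}<1$, Young's inequality yields
\[
\int q\ge c\|\nabla w\|_2^2-\frac D{8(\mu+1)}-C(N^{22}+\cN^8).
\]
Insert this and \eqref{l2} into \eqref{l1}, and use $\lambda\le m\le\mu+1$. The last term of \eqref{l2} is absorbed when $\lambda^7\|u\|_1^6$ is small.
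\end{proof}

The next lemma removes the dependence on the initial value.

\begin{lem}\label{down}
Let $0<t\le T$, $M=C_0(\cN^{22}+t^{-16})$ and $\lambda=(2M)^{-7/8}$, where $C_0$ is a sufficiently large constant. If $\tau$ is smaller than a number depending only on $t$ and on an upper bound for $\cE(x)$, then
\[
\max_{t\le t_k\le T+1}\|u_k\|_1\lesssim M,\qquad\tau\sum_{t\le t_k\le T+1}\big(D(w_k^\lambda)+\|\nabla w^\lambda_k\|_2^2\big)\lesssim M^2 .
\]
\end{lem}

\begin{proof}
Let $G_m$ be the convolution kernel of $(m-\Delta)^{-1}\cP$. For $0\le m\le\mu+1$ these kernels are bounded in $L^2$. They are also bounded below uniformly, because $G_0$ is bounded below and $G_m=G_0-mG_0*G_m$. For $\lambda'\in[0,1]$ we have $Gu=(G_{\mu+\lambda'}+C)*w^{\lambda'}$. Hence Lemma \ref{ent}(ii), whose first bound also applies to $w_0^{\lambda'}\in X$, gives
\begin{equation}\label{green}
\sup Gu+\|u\|_1\lesssim1+\cE(w^{\lambda'}).
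\end{equation}

For large $C_0$, the right hand side of \eqref{lyap}, multiplied by $\tau$ and summed over all $k$, is at most $M/4$. Let $n\ge1$ be the least integer with $2^{n-1}\ge\cE(x)$. Put $M_i=2^{n-i}M$, $\lambda_{-1}=0$ and $\lambda_i=M_i^{-7/8}$ for $i\ge0$. We construct indices $0=k_0<\dots<k_n$ such that
\begin{equation}\label{ind}
\cE(w_k^{\lambda_{i-1}})\le M_i\quad(k\ge k_i),\qquad t_{k_{i+1}}-t_{k_i}\le CM_i^{-1/16}+\tau .
\end{equation}
The second inequality implies $t_{k_n}\le CM^{-1/16}+n\tau<t$ for large $C_0$ and $\tau<t/(2n)$. Thus the construction stays within the time horizon.

For $i=0$ the first inequality follows from \eqref{lyap} with $\lambda=0$. Suppose that it holds for some $i<n$, and write $w=w^{\lambda_i}$. By \eqref{green}, $\lambda_i^7\|u_k\|_1^6\lesssim M_i^{-1/8}$ for $k\ge k_i$. So \eqref{lyap} applies to $w$ for $k>k_i$. Again by \eqref{green}, and since $\lambda_i>\lambda_{i-1}$,
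\[
\cE(w_{k_i})\le M_i+C\lambda_iM_i\le2M_i .
\]
If $\cE(w_k)\ge M_i/4$, then by Lemma \ref{ent}(ii) either $D(w_k)\ge M_i^2$ or $\|\nabla w_k\|_2\ge cM_i^{31/32}$. In both cases
\[
D(w_k)+\lambda_i\|\nabla w_k\|_2^2\ge cM_i^{17/16}.
\]
Summing \eqref{lyap}, we see that this cannot persist for a time longer than $CM_i^{-1/16}$. Let $k_{i+1}$ be the first index after $k_i$ with $\cE(w_k)<M_i/4$. From then on \eqref{lyap} gives $\cE(w_k)\le M_i/4+M/4\le M_{i+1}$. This proves \eqref{ind}.

Since $\lambda_{n-1}=\lambda$, the first assertion follows from \eqref{green}. The second follows by summing \eqref{lyap} over $k>k_n$.
\end{proof}

Note that $\|u\|_{H^2}\le\|w^\lambda\|_{H^2}$ and $H^2\subset\cC^{15/16}$. We combine Lemmas \ref{down}, \ref{ent}(iii) and \ref{noise} with \eqref{y} and Chebyshev's inequality. This shows that for $0<t<T$ and $\varepsilon>0$ there is $R$, independent of $x$, such that
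\begin{equation}\label{avg}
\limsup_{\tau\to0}\int_t^T\PP\big(\|h^\tau(s)\|_{\cC^{15/16}}>R\big)ds\le\varepsilon .
\end{equation}
To pass to the limit in the nonlinearity we must still exclude concentration in deep valleys.

\begin{lem}\label{comp}
Suppose that $\|x\|_X+\cN\le R$. Then
\begin{equation}\label{hm1}
\max_k\big(\cE(u_k)+\|u_k\|_{H^{-1}}^2\big)+\tau\sum_{k\ge1}\big(D(u_k)+\|\nabla u_k\|_2^2+Y(u_k)\big)\le C_R .
\end{equation}
For every trigonometric polynomial $\theta$ there are numbers $\varepsilon_n=\varepsilon_n(R,\theta)\to0$, independent of $\tau$, such that for all large $n$
\begin{equation}\label{unif}
\tau\sum_{k\ge1}\Big|\int\theta\big(|\nabla v_k|^2+b_k\cdot\nabla v_k-|\nabla S_nv_k|^2-S_nb_k\cdot\nabla S_nv_k\big)\Big|\le\varepsilon_n .
\end{equation}
\end{lem}

\begin{proof}
In this proof constants depend on $R$, and $\cE,D,Y$ refer to $u$. The bounds on $\cE$ and $D$ follow from \eqref{lyap} with $\lambda=0$. Testing \eqref{uk} with $Gu_k$ gives
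\begin{multline*}
\frac{\<u_k,Gu_k\>-\<u_{k-1},Gu_{k-1}\>}{2\tau}+\|\nabla u\|_2^2\\
\le\int uKv+\int u|\nabla v|^2+\frac12\int b\cdot\nabla(u^2)+\<b\cdot\nabla y-\Pi(\nabla v),u\> .
\end{multline*}
We have $\frac12|\nabla u|^2-C\le|\nabla v|^2\le2|\nabla u|^2+C$ by \eqref{y}. Using Lemma \ref{ent}(ii),(iv), \eqref{pair} and Lemma \ref{para}, we bound the four terms on the right by
\[
C(1+Y)^{2/3},\qquad-\tfrac12Y+CD,\qquad CN(1+Y)^{23/24}\log(1+D),\qquad CN\|\nabla u\|_2 .
\]
Their sum is at most $\frac12\|\nabla u\|_2^2-\frac14Y+C(D+N^{48})$. Summation over $k$ proves \eqref{hm1}.

By \eqref{tail} with $\alpha=5/4$, and by \eqref{y}, we have $\|\Delta_j\nabla v\|_{4/3}\le Cj^{-5/4}\Gamma$, where
\[
\Gamma=(1+\|\nabla u\|_2)(1+Y)^{5/12}+(1+Y)^{1/3}D^{1/2}.
\]
By \eqref{hm1}, $\Gamma$ is bounded in $L^{12/11}$ in time. For large $n$, only the products $\Delta_ib\cdot\Delta_j\nabla v$ with $|i-j|\le2$ and $i\vee j\ge n$ contribute to the terms containing $b$ in \eqref{unif}. Their total is at most $C\sum_{j\ge n-2}j^{-9/8}\int N\Gamma\,dt\le Cn^{-1/8}$.

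It remains to show that $Z_n=(1-S_n)\nabla v$ tends to zero in space-time $L^2$, uniformly in $\tau$. The following norms are space-time norms. We know that $\|Z_n\|_2\le C$ and $\|Z_n\|_1\le Cn^{-1/4}$, so $\|Z_n\|_{4/3}\le Cn^{-1/8}$. For $\kappa\ge1$ split $\nabla v=F+F'$ with $F=\mathbf 1_{\{u>-\kappa\}}\nabla v$. By \eqref{hm1} and Lemma \ref{ent}, $\|F\|_4\le Ce^{\kappa/4}$ and $\|F'\|_2\le C\kappa^{-1/2}$. Hence
\[
\|Z_n\|_2^2=\<Z_n,(1-S_n)(F+F')\>\le Cn^{-1/8}e^{\kappa/4}+C\kappa^{-1/2}.
\]
Let $n\to\infty$ and then $\kappa\to\infty$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{T1}.} \emph{Existence.} By \eqref{chain},
\begin{equation}\label{weak}
\<h_k-x,\theta\>+\int_0^{t_k}\<h^\tau,\Delta^2\theta+a\Delta\theta\>ds=\int_0^{t_k}\<|\nabla S_nh^\tau|^2,A\theta\>ds+\sigma\<W(t_k),\theta\>+e_{n,k}.
\end{equation}
By \eqref{unif} and \eqref{wick}, the error $\max_k|e_{n,k}|$ tends to zero in probability as $n\to\infty$, uniformly in $\tau$. Furthermore $\max_k\|v_k\|_{H^{-1}}$ is bounded in probability, and $z^\tau\to z$ uniformly in $H^{-4}$. So for fixed $n$ the integrands in \eqref{weak} are bounded in probability, uniformly in time. It follows that every Fourier coefficient of $h^\tau$, and hence of $v^\tau$, is asymptotically equicontinuous in probability. Therefore, along any sequence $\tau\to0$, the piecewise linear interpolants of $(h_k)$ are tight in $C([0,\infty);H^{-4}_0)$. Their distance from $h^\tau$ tends to zero locally uniformly, in probability, and we do not distinguish between the two.

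Apply Skorokhod's theorem to $(h^\tau,W,z^\tau,f^\tau,(\cN_T)_{T\in\mathbb N})$ along a subsequence. We may assume that, almost surely, $h^\tau\to h$ and $z^\tau\to z$ locally uniformly in $H^{-4}$, $(z^\tau,f^\tau)\to(z,f)$ in $L^{128}_{\rm loc}(\cC^{15/16}\times\cC^{-1/16})$, and each $\cN_T$ stays bounded. By Lemma \ref{noise}, $z$ and $f$ are the processes built from the limiting Wiener process. The independence of future increments of $W$ from the past of $(h,W)$ is preserved in the limit. Letting first $\tau\to0$ and then $n\to\infty$ in \eqref{weak}, we see that $h$ is a martingale solution.

\emph{Regularity.} Fix a sample point, a horizon $T$ and $R\ge\sup_\tau\cN_T$. Suppose that $\|v^\tau(s)\|_X\le R$ along a subsequence, for some $s\le T$. By Lemma \ref{local}, $\|v(t)\|_{\cC^{9/8}}\le C_R(t-s)^{-1/16}$ for $s<t<s+\delta(R)$. By interpolation, $v^\tau(t)\to v(t)$ in $\cC^{35/32}$ for these $t$. So we can pass to the limit in \eqref{vk}, and $v$ solves \eqref{veq} on this interval. Duhamel's formula shows that $h$ is regular on its compact subintervals, and also on $[s,s+\delta(R)/2]$ if $v(s)\in X$.

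By \eqref{hm1}, Fatou's lemma and Lemma \ref{ent}(iii), $\liminf_\tau\|v^\tau(s)\|_X<\infty$ for almost every $s$. Let $O$ be the open set of times having a neighbourhood on which $h$ is regular. Almost every $s$ then belongs to $O$ or is the left endpoint of a component of $O$. There are only countably many such endpoints, which proves (ii).

For (i), let $\bar v+z$ be the maximal regular solution and let $T<T_*$. Take $R$ as above and larger than $1+\sup_{[0,T]}\|\bar v\|_X$. Starting from $s=0$, uniqueness of regular solutions gives $v=\bar v$ up to time $\delta(R)/2$. At that time $v^\tau\to\bar v$ in $X$, so the argument can be repeated with the same $R$. Finitely many steps cover $[0,T]$.

\emph{Moments.} For $t\le2$, Lemma \ref{down} with $T=2$ and \eqref{y} give
\[
\|h^\tau(t)\|_1\lesssim\cN^{22}+t^{-16}+N(t)
\]
for small $\tau$. Lemma \ref{noise} and lower semicontinuity yield (iii). For $t>2$ we restart the chain \eqref{chain}, and its decomposition, at the first grid point $t_l\ge t-1$. The variable $\cE(h_l)\le\cE(u_l)+\|y_l+z_l\|_\infty$ is bounded in probability. Hence, with probability tending to one, Lemma \ref{down} applies to the restarted chain from time $1/2$ on. The restarted noise has the same law as the original one, so the resulting bound does not depend on $t$. \qed

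\subsection{Proof of Theorem \ref{T2}}

Let $\mathbf P^\tau_x$ be the law of the interpolated chain \eqref{chain} on $C([0,\infty);H^{-4}_0)$. Let $P^\tau_t(x,\cdot)$ be the law of $h^\tau(t)$, and let $d_{\rm BL}$ be the bounded Lipschitz distance between laws on the path space.

\begin{lem}\label{coup}
Fix $t,R_0>0$. In the following suprema, $x$ and $x'$ range over the ball of radius $R_0$ in $X$. We have
\begin{gather}
\lim_{\varepsilon\to0}\ \limsup_{\tau\to0}\sup_{\|x-x'\|_X\le\varepsilon}\Big[\TV\big(P_t^\tau(x,\cdot),P_t^\tau(x',\cdot)\big)+d_{\rm BL}(\mathbf P_x^\tau,\mathbf P_{x'}^\tau)\Big]=0,\label{equi}\\
\limsup_{\tau\to0}\ \sup_{x,x'}\TV\big(P_t^\tau(x,\cdot),P_t^\tau(x',\cdot)\big)<1.\label{over}
\end{gather}
\end{lem}

\begin{proof}
Let $h$ be the chain started at $x$. Take $R\ge R_0\vee1$ and put $\Omega_R=\{\cN_1\le R\}$. Let $\delta\le t\wedge\delta(R)$, $l=\lfloor\delta/\tau\rfloor$ and $\chi_k=1-k/l$. On $\Omega_R$ consider, for $1\le k\le l$,
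\[
\gamma_k-\gamma_{k-1}=\tau A\big(\Delta\gamma_k+K\gamma_k+(2\nabla v_k+b_k)\cdot\nabla\gamma_k+\chi_k|\nabla\gamma_k|^2\big),\qquad\gamma_0=x'-x .
\]
Fix $\delta$ small, depending on $R$ and $t$. The contraction in the proof of Lemma \ref{local} gives a solution with
\[
\|\gamma_k\|_2+\|\gamma_k\|_X\le C_R\|x-x'\|_X,\qquad\|\gamma_k\|_{\cC^{9/8}}\le C_Rt_k^{-1/16}.
\]
The sequence $\tilde h_k=h_k+\chi_k\gamma_k$ starts at $x'$ and satisfies $\tilde h_l=h_l$. A direct computation shows that $\tilde h_k$ solves \eqref{root} with $\zeta=\tilde h_{k-1}+\sigma\delta W_k-\gamma_{k-1}/l$. For small $\tau$ we have $\|\nabla\tilde h_k\|_\infty\le\tau^{-1/8}$, so $\tilde h_k=\Theta_\tau(\zeta)$.

We realize this sequence by an adapted shift of the noise. On the whole probability space define
\[
h_0'=x',\qquad h_k'=\Theta_\tau(h_{k-1}'+\sigma\delta W_k+\tau\beta_{k-1}).
\]
Here $\tau\beta_{k-1}=-(h_{k-1}'-h_{k-1})/(l-k+1)$ if $k\le l$ and this function has $L^2$-norm at most $C_R\|x-x'\|_X/l$. Otherwise $\beta_{k-1}=0$. By induction, on $\Omega_R$ we have $h_k'=\tilde h_k$ for $k\le l$, and $h_k'=h_k$ for $k\ge l$.

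For $\tau\le\delta/2$ the cost $\sigma^{-2}\tau\sum_k\|\beta_k\|_2^2$ is at most $\eta=2C_R^2\|x-x'\|_X^2/(\sigma^2\delta)$. By Girsanov's theorem there is a probability density $\mathcal D$ with $\E|\log\mathcal D|\le\sqrt\eta+\eta$ such that, under $\mathcal D\,\PP$, the sequence $h'$ has the law of the chain started at $x'$. Both $\PP$ and $\mathcal D\,\PP$ dominate the measure $\mathbf 1_{\Omega_R}(1\wedge\mathcal D)\PP$. Denote its mass by $1-\kappa$. Then
\[
\TV\big(P_t^\tau(x,\cdot),P_t^\tau(x',\cdot)\big)\le\kappa,\qquad d_{\rm BL}(\mathbf P_x^\tau,\mathbf P_{x'}^\tau)\le2\kappa+C_R'\|x-x'\|_X .
\]
We have $\kappa\le\PP(\Omega_R^c)+\sqrt\eta+\eta$. Letting $\tau\to0$, $\varepsilon\to0$ and $R\to\infty$, in this order, gives \eqref{equi}. If $R$ is so large that $\PP(\Omega_R)\ge3/4$, then Markov's inequality gives $1-\kappa\ge\frac14e^{-2(\sqrt\eta+\eta)}$. This proves \eqref{over}.
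\end{proof}

\begin{lem}\label{fixed}
For all $x\in X$ and $t>0$ we have
\[
\lim_{R\to\infty}\limsup_{\tau\to0}\PP\big(\|h^\tau(t)\|_{\cC^{15/16}}>R\big)=0 .
\]
\end{lem}

\begin{proof}
First, $\|h_j-x\|_X\to0$ in probability as $t_j\to0$, uniformly in small $\tau$. For $v_j-x$ this follows from Lemma \ref{local} and the convergence $U^jx\to x$ in $X$. For $z_j$ it follows by interpolating between Lemma \ref{noise} and the bound $\E\|z_j\|_{H^{-4}}^2\lesssim t_j$.

Let $\varepsilon>0$. By the Markov property of the chain and \eqref{equi}, there is $s_0>0$ such that $\TV(P^\tau_{t+s}(x,\cdot),P^\tau_t(x,\cdot))\le\varepsilon$ for all $s\le s_0$ and all small $\tau$. Hence
\[
\PP\big(\|h^\tau(t)\|_{\cC^{15/16}}>R\big)\le\varepsilon+\frac1{s_0}\int_t^{t+s_0}\PP\big(\|h^\tau(s)\|_{\cC^{15/16}}>R\big)ds ,
\]
and \eqref{avg} completes the proof.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{T2}.} (i) By tightness there is a sequence $\tau_n\to0$ such that $\mathbf P_x^{\tau_n}$ converges for all $x$ in a countable dense subset of $X$. By \eqref{equi} it converges for every $x\in X$, uniformly on compact sets, to a law $\mathbf P_x$ that depends continuously on $x$. The proof of Theorem \ref{T1} applies to a subsequence of any sequence $\tau\to0$. So $\mathbf P_x$ is the law of a solution with the properties stated there.

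Fix $t>0$ and use the Skorokhod representation. By Lemma \ref{fixed} and interpolation, $h(t)\in\cC^{15/16}_0\subset X$ almost surely, and $h^{\tau_n}(t)\to h(t)$ in $X$ in probability. Let $F,F'$ be bounded Lipschitz functions on the path space, with $F'$ depending only on the path up to time $t$. Put $t^{(n)}=\tau_n\lceil t/\tau_n\rceil$. The Markov property of the chain reads
\[
\E\big[F'(h^{\tau_n})\,F(h^{\tau_n}(t^{(n)}+\cdot))\big]=\E\Big[F'(h^{\tau_n})\int F\,d\mathbf P^{\tau_n}_{h^{\tau_n}(t^{(n)})}\Big].
\]
By the preceding convergences we may let $n\to\infty$ on both sides. This gives the Markov property of $(\mathbf P_x)$. Total variation is lower semicontinuous under weak convergence, so \eqref{equi} implies the continuity of $P_t(x,\cdot)$.

(ii) Let $B_R$ be the closed ball of radius $R$ in $\cC_0^{15/16}$. It is closed in $H^{-4}$ and bounded in $X$. By \eqref{avg} and Fatou's lemma there is $R$ such that
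\[
\int_1^2P_s(x,B_R^c)\,ds\le\frac18\qquad\text{for all }x\in X .
\]
By \eqref{over} there is $c_0>0$ with $\TV(P_1(x,\cdot),P_1(x',\cdot))\le1-c_0$ for $x,x'\in B_R$.

Now let $x,x'\in X$ be arbitrary. For some $s\in[1,2]$ we have $P_s(x,B_R^c)+P_s(x',B_R^c)\le1/4$. So the product of $P_s(x,\cdot)$ and $P_s(x',\cdot)$ gives mass at least $3/4$ to $B_R\times B_R$. Consequently
\[
\TV\big(P_3(x,\cdot),P_3(x',\cdot)\big)\le\TV\big(P_{s+1}(x,\cdot),P_{s+1}(x',\cdot)\big)\le1-\tfrac34c_0 .
\]
Thus $\nu\mapsto\nu P_3$ is a strict contraction in total variation on the probability measures on $X$. Let $\pi$ be its unique fixed point. Each $\pi P_t$ is also a fixed point, so $\pi$ is invariant. Iterating the contraction gives the exponential estimate. \qed

\section{Application to Examples}

\subsection{Conserved KPZ equation}

The standard continuum model of molecular beam epitaxy without desorption \cite{V,LDS} is
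\begin{equation}\label{ckpz}
dh=\big[-\Delta^2h\pm\Delta|\nabla h|^2\big]dt+dW\qquad\text{on }\Lambda .
\end{equation}

\begin{exa}
For either sign and every $L>0$, the local solutions of \eqref{ckpz} extend to a strong Feller Markov family of global solutions on $X$. This family is uniformly exponentially ergodic. Its invariant measure satisfies $\int\|x\|_1^p\,\pi(dx)<\infty$ for all $p<\infty$.
\end{exa}

\begin{proof}
The substitution $h\mapsto-h$ exchanges the two signs. Apply Theorem \ref{T2} with $a=\mu=0$, and let $t\to\infty$ in Theorem \ref{T1}(iii).
\end{proof}

Taking $a=1$ instead, we obtain the same conclusion for the two-dimensional form of the equation in \cite[Section 3.4]{LR} and \cite{BFR}, with white noise and including the linear instability.

\subsection{Amorphous thin film growth}

The deposition equation of \cite{RLH} has the form
\begin{equation}\label{rlh}
\partial_tH=a_1\Delta H+a_2\Delta^2H+a_3\Delta|\nabla H|^2+a_4|\nabla H|^2+\eta ,
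\end{equation}
where $\eta$ is space-time white noise. The physical signs are $a_1,a_2,a_3<0$ and $a_4\ge0$. We consider the equation for the profile $\cP H$.

\begin{exa}
Let $a_1\in\R$, $a_2<0$, $a_3\ne0$ and $a_3a_4\le0$. Then the conclusions of Theorems \ref{T1} and \ref{T2} hold for the profile in \eqref{rlh}, on a torus of any size.
\end{exa}

\begin{proof}
The function $h(t)=(a_3/a_2)\,\cP H(t/|a_2|)$ solves \eqref{eq} with $a=a_1/a_2$, $\mu=-a_4/a_3\ge0$ and some $\sigma>0$.
\end{proof}

\subsection{Deterministic surface growth equation}

\begin{exa}
Let $\sigma=0$, $a\in\R$, $\mu\ge0$ and $L>0$. For every $x\in X$, equation \eqref{eq} has a global distributional solution $h\in L^2_{\rm loc}([0,\infty);H^1)$. It is smooth outside a closed null set of times, and $\|h(t)\|_1\le C(1+t^{-16})$ with $C$ independent of $x$.
\end{exa}

\begin{proof}
Here $z=y=0$, so \eqref{hm1} gives $h\in L^2_{\rm loc}([0,\infty);H^1)$. The limit in Definition \ref{def} is therefore the ordinary square of $\nabla h$. Regular solutions are smooth by parabolic bootstrapping, and the rest is Theorem \ref{T1}.
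\end{proof}

\begin{rem}
On the torus this gives an absorbing set for every strength of the instability, with an entrance time independent of the initial value. The absorbing set of \cite{W}, which concerns the forced Neumann problem, requires a smallness condition.
\end{rem}

\end{document}
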